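\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,slashed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rema}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dirac}{\slashed{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Rho}{\mathrm{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}

\title[Characterization of modified conformal extensions]
{A short proof of the characterization of modified conformal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 53A20, 53B30, 53C27}
\keywords{Patterson--Walker metric, Projective structure, Conformal structure,
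Pure spinor, Twistor spinor}

\begin{document}

\begin{abstract}
Hammerl, Sagerschnig, \v{S}ilhan and \v{Z}\'adn\'ik characterized modified
conformal extensions of projective structures by a pure twistor spinor with
integrable kernel and a condition on the Weyl tensor. We give a short,
self-contained proof of their theorem. Coordinates on the leaf space of the
kernel single out a metric in the conformal class by an algebraic formula, and
the twistor equation forces the spinor to be parallel for this metric. The
projective structure and the modification tensor are then read off from the
metric coefficients.
\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

A torsion-free affine connection $D$ on an $n$-dimensional manifold $M$ and a
symmetric $2$-tensor $\Phi$ on $M$ determine a metric of signature $(n,n)$ on
$T^*M$. In terms of coordinates $x^A$ on $M$, the corresponding fibre
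coordinates $p_A$ and the Christoffel symbols of $D$, it is
\begin{align} \label{PW}
g = 2\,\dd x^A\odot\dd p_A
 + \bigl(\Phi_{AB}-2\,\Gamma_A{}^C{}_B\,p_C\bigr)\,\dd x^A\odot\dd x^B .
\end{align}
These metrics go back to \cite{PW}, and we follow \cite{HSSZ} in calling them
\emph{modified Patterson--Walker} (PW) metrics. If $D$ preserves a volume form
and both $p_A$ and $\Phi_{AB}$ are given projective weight $2$, the conformal
class of \eqref{PW} depends only on $\Phi$ and the projective class of $D$.
This conformal structure is the \emph{modified conformal extension} of the
projective structure. For $\Phi=0$ it was studied in \cite{DT} and
\cite{HSSTZ}.

The purpose of this article is to give a simple proof of the following
characterization, due to Hammerl, Sagerschnig, \v{S}ilhan and \v{Z}\'adn\'ik
\cite[Theorem~A]{HSSZ}.

\begin{mainthm} \label{thm-A}
A conformal structure of signature $(n,n)$, $n\ge2$, is locally a modified
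conformal extension of a projective structure if and only if, near each point,
\begin{enumerate}[(a)]
\item it admits a pure twistor spinor $\chi$ whose kernel $V$ is integrable,
and
\item its Weyl tensor satisfies $W_{ab}{}^c{}_d\,v^aw^d=0$ for all $v,w\in V$.
\end{enumerate}
\end{mainthm}

In \cite{HSSZ}, necessity is derived by comparing the connection and curvature
of \eqref{PW} with those of the case $\Phi=0$, treated in \cite{HSSTZ}.
Sufficiency rests on two earlier results. The first is that $\chi$ is parallel
for some metric in the conformal class \cite[Proposition~4.2]{HSSTZ}. The
second is the characterization of Riemann extensions by the projectability of
their Levi-Civita connection, see \cite{Afifi},
\cite[Theorem~4.5]{Derdzinski} and \cite{DM}.

We use none of these results. Instead, we choose the metric \emph{before}
looking at the twistor equation. The gradients of leaf space coordinates $x^A$
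form a frame of $V$, and this frame normalizes a pure spinor $\chi_0$. Writing
$\chi=f\chi_0$, we multiply the metric by $|f|^{-4/(n+1)}$, which makes the
factor $f$ constant. For the new metric, the twistor equation in the directions
of $V$ says that the Dirac operator kills $\chi$, so $\chi$ is parallel. The
gradients then commute, and their flow parameters are the coordinates $p_A$.
Finally, (b) says that the metric coefficients are affine in $p_A$. The same
formulas, read backwards, prove necessity. From spin geometry we need only the
textbook facts recalled in section~\ref{Prelim}, and the only integration is
that of the distribution $V$ and of commuting vector fields.

Several ingredients have precedents. The square of $\chi$ is a decomposable
conformal Killing $n$-form, and for our metric it is a constant multiple of
$\dd x^1\wedge\dots\wedge\dd x^n$. Thus Lemma~\ref{lem-scale} is a spinorial
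version of the device, used by Leitner \cite{Leitner}, of rescaling such a
form until it is closed. Lischewski \cite{Lischewski2} obtains metrics with a
parallel isotropic distribution by tractor calculus and integration along the
leaves, on a dense open set. The relation between volume forms on $M$ and
parallel pure spinors of PW metrics appears in \cite{HSSTZ} and \cite{TC}. The
coordinates of section~\ref{Curva} are those of Walker \cite{Walker}, and the
trace condition \eqref{trace} is due to Kath \cite{Kath} and Bryant
\cite{Bryant}. Affine dependence on $p_A$ is derived from a curvature condition
in \cite[section~2]{HSSTZ} and \cite{DM}. We reprove what we need of these
facts. The simplification lies in section~\ref{Scale}, whose Hessian
computation yields the scale, the coordinates and both implications of the
theorem.

\section{Scales, curvature and characterization}

After fixing conventions, we reduce the twistor equation to a condition on the
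Hessians of leaf space coordinates, see Proposition~\ref{prop-par}. We then
evaluate this condition and the Weyl tensor in Walker coordinates, and conclude
with Theorem~\ref{thm-char}.

\subsection{Preliminaries} \label{Prelim}

Everything is real, smooth and local, and neighbourhoods are shrunk without
comment. Capital indices run from $1$ to $n$, repeated indices are summed, and
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

A torsion-free connection on $M$ is \emph{special} if it preserves a volume
form. We choose coordinates in which this form is
$\dd x^1\wedge\dots\wedge\dd x^n$, so that the condition reads
\begin{align} \label{special}
\Gamma_A{}^A{}_B=0 .
\end{align}
The volume form trivializes the density bundles, and so identifies the weighted
cotangent bundle $T^*M(2)$ with $T^*M$. Multiplying it by $e^{(n+1)\varphi}$
changes the special connection in the projective class by
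$2\delta^C_{(A}\pa^{}_{B)}\varphi$, and multiplies $p_A$ and $\Phi_{AB}$ by
$e^{2\varphi}$. Substitution shows that \eqref{PW} is then multiplied by
$e^{2\varphi}$. The resulting conformal structure on $T^*M(2)$ is, by
definition, the modified conformal extension. Hence a conformal structure is
locally such an extension exactly when it has local representatives of the form
\eqref{PW}, where $\Gamma_A{}^C{}_B$ and $\Phi_{AB}$ are symmetric in $A,B$,
depend only on $x$, and satisfy \eqref{special}.

Let $g$ be a metric of signature $(n,n)$ with Levi-Civita connection $\nabla$.
Clifford multiplication obeys $X\cdot Y+Y\cdot X=-2g(X,Y)$. We use the following
three standard facts, see \cite{Chevalley} and
\cite[section~2]{Lischewski1}.

First, a frame $(b_i)$ with constant scalar products trivializes the spinor
bundle so that the $b_i$ act by constant matrices. If $(b^i)$ is the $g$-dual
frame, the spin connection and the Dirac operator are
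\begin{align} \label{spin}
\nabla_X\psi=X(\psi)+\tfrac14\,b^i\cdot(\nabla_Xb_i)\cdot\psi ,
\qquad \dirac\psi=b^i\cdot\nabla_{b_i}\psi .
\end{align}

Second, the \emph{twistor equation}
\begin{align} \label{twistor}
\nabla_X\chi+\tfrac1{2n}\,X\cdot\dirac\chi=0 \quad\text{for all $X$}
\end{align}
is conformally covariant. Identify the spinor bundles of $g$ and
$\wh g=\Omega^2g$ by means of the frames $(b_i)$ and $(\Omega^{-1}b_i)$. Then
$\chi$ solves \eqref{twistor} for $g$ if and only if $\Omega^{1/2}\chi$ solves
it for $\wh g$. These two solutions represent the same twistor spinor of the
conformal structure.

Third, consider a \emph{null frame} $(v^A,e_A)$, that is, a frame with
\begin{align*}
g(v^A,v^B)=g(e_A,e_B)=0 , \qquad g(v^A,e_B)=\delta^A_B .
\end{align*}
There is a spinor $\chi_0$ with constant components such that
$v^A\cdot\chi_0=0$ and the products $e_{A_1}\cdots e_{A_k}\cdot\chi_0$, for
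$0\le k\le n$ and $A_1<\dots<A_k$, form a basis of the spinor space. Every
spinor annihilated by all $v^A$ is a multiple of $\chi_0$. We call $\chi_0$ the
\emph{vacuum} of the frame. It is unique up to a constant factor.

A spinor field $\chi$ is \emph{pure} if its kernel $V=\{X: X\cdot\chi=0\}$ has
rank $n$ at every point. Then $V$ is maximal isotropic, so $V^\perp=V$. Any
frame $(v^A)$ of $V$ extends to a null frame, and $\chi$ is a nowhere vanishing
multiple of its vacuum.

\begin{lem} \label{lem-vac}
The vacuum of a null frame $(v^A,e_A)$ satisfies
\begin{align} \label{vac}
\nabla_X\chi_0=\tfrac12\,g(\nabla_Xv^A,e_A)\,\chi_0
 +\tfrac14\,g(\nabla_Xv^A,v^B)\,e_A\cdot e_B\cdot\chi_0 .
\end{align}
For a positive function $\lambda$, the vacuum of $(\lambda v^A,\lambda^{-1}e_A)$
is $\lambda^{n/2}\chi_0$.
\end{lem}

\begin{proof}
By \eqref{spin},
\begin{align*}
4\nabla_X\chi_0=e_A\cdot(\nabla_Xv^A)\cdot\chi_0
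 +v^A\cdot(\nabla_Xe_A)\cdot\chi_0 .
\end{align*}
In the first term, only the component $g(\nabla_Xv^A,v^B)e_B$ of $\nabla_Xv^A$
contributes. The second term equals
$-2g(v^A,\nabla_Xe_A)\chi_0=2g(\nabla_Xv^A,e_A)\chi_0$. This proves
\eqref{vac}.

The vacuum of the rescaled frame is $\mu\chi_0$ for some function $\mu$, which
we may take positive. The rescaling adds $\frac n2X(\log\lambda)$ to the first
coefficient in \eqref{vac} and does not change the operator in the second term.
Hence $\dd\log\mu=\frac n2\,\dd\log\lambda$.
\end{proof}

\subsection{The adapted scale} \label{Scale}

Let $V$ be an integrable maximal isotropic distribution. Fix coordinates $x^A$
on its local leaf space, so that $V$ is the common kernel of the $\dd x^A$.
Since $V^\perp=V$, the fields
\begin{align*}
v^A:=\grad x^A
\end{align*}
form a frame of $V$ for any metric $g$ in the conformal class. A null frame with
these $v^A$ will be called a \emph{gradient frame}. We write
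\begin{align*}
H^A(X,Y):=g(\nabla_Xv^A,Y)
\end{align*}
for the Hessian of $x^A$. It is symmetric in $X$ and $Y$. Moreover,
$H^A(X,v^B)$ is skew in $A$ and $B$, because $g(v^A,v^B)=0$.

\begin{lem} \label{lem-scale}
Let $\chi$ be a pure twistor spinor with kernel $V$. For a suitable metric in
the conformal class, $\chi$ is represented by the vacuum of a gradient frame.
\end{lem}

\begin{proof}
Take any metric $g$ in the class and a gradient frame $(v^A,e_A)$ with vacuum
$\chi_0$. Then $\chi=f\chi_0$, and we may assume $f>0$. For $\wh g=\Omega^2g$,
the spinor $\chi_0$ is the vacuum of $(\Omega^{-1}v^A,\Omega^{-1}e_A)$. The frame
$(\Omega^{-2}v^A,e_A)$ is a gradient frame of $\wh g$, and by
Lemma~\ref{lem-vac} its vacuum is $\wh\chi_0=\Omega^{-n/2}\chi_0$. So the
twistor spinor is represented for $\wh g$ by
\begin{align*}
\Omega^{1/2}\chi=\Omega^{(n+1)/2}f\,\wh\chi_0 .
\end{align*}
Take $\Omega=f^{-2/(n+1)}$.
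\end{proof}

\begin{prop} \label{prop-par}
For the vacuum $\chi_0$ of a gradient frame, the following are equivalent:
\begin{enumerate}[(i)]
\item $\chi_0$ solves the twistor equation,
\item $\chi_0$ is parallel,
\item $H^A(X,v^B)=0$ and $H^A(X,e_A)=0$ for all $X$.
\end{enumerate}
\end{prop}

\begin{proof}
For a gradient frame, \eqref{vac} reads
\begin{align} \label{vacH}
\nabla_X\chi_0=\tfrac12\,H^A(X,e_A)\,\chi_0
 +\tfrac14\,H^A(X,v^B)\,e_A\cdot e_B\cdot\chi_0 .
\end{align}
Thus (ii) and (iii) are equivalent. Clearly (ii) implies (i).

Assume (i) and put $h^B:=H^A(e_A,v^B)$. The expression $H^A(v^C,v^B)$ is skew
in $A,B$ and symmetric in $B,C$, so it vanishes. Using \eqref{vacH} and the
Clifford relation
$v^C\cdot e_A\cdot e_B\cdot\chi_0=2(\delta^C_Be_A-\delta^C_Ae_B)\cdot\chi_0$,
we obtain
\begin{align*}
\nabla_{v^C}\chi_0=\tfrac12\,h^C\chi_0 , \qquad
v^C\cdot\nabla_{e_C}\chi_0=-h^Be_B\cdot\chi_0 .
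\end{align*}
Therefore
\begin{align*}
\dirac\chi_0=e_C\cdot\nabla_{v^C}\chi_0+v^C\cdot\nabla_{e_C}\chi_0
 =-\tfrac12\,h^Be_B\cdot\chi_0 ,
\end{align*}
and so $v^C\cdot\dirac\chi_0=h^C\chi_0$. For $X=v^C$, equation \eqref{twistor}
becomes
\begin{align*}
\bigl(\tfrac12+\tfrac1{2n}\bigr)h^C\chi_0=0 .
\end{align*}
Hence $h^C=0$ and $\dirac\chi_0=0$. Now \eqref{twistor} says that $\chi_0$ is
parallel.
\end{proof}

\subsection{Curvature in Walker coordinates} \label{Curva}

Consider a metric of the form
\begin{align} \label{Walker}
g=2\,\dd x^A\odot\dd p_A-2\,\Theta_{AB}(x,p)\,\dd x^A\odot\dd x^B ,
\qquad \Theta_{AB}=\Theta_{BA} ,
\end{align}
and write $\pa_A=\pa/\pa x^A$ and $\pa^A=\pa/\pa p_A$. We have
$g(\pa^A,\cdot\,)=\dd x^A$. So the fields $\pa^A=\grad x^A=v^A$ span an
integrable maximal isotropic distribution $V$. The Hessian of a function is half
the Lie derivative of the metric along its gradient, whence
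\begin{align} \label{Hess}
H^C=-(\pa^C\Theta_{AB})\,\dd x^A\otimes\dd x^B .
\end{align}

\begin{lem} \label{lem-curv}
For the metric \eqref{Walker}, the vacuum of a gradient frame is parallel if and
only if
\begin{align} \label{trace}
\pa^A\Theta_{AB}=0 .
\end{align}
In that case, condition {\rm(b)} of Theorem~\ref{thm-A} holds if and only if
$\pa^C\pa^D\Theta_{AB}=0$.
\end{lem}

\begin{proof}
Since $\dd x^A(v^B)=0$ and $\dd x^A(e_B)=\delta^A_B$, formula \eqref{Hess} gives
$H^A(\,\cdot\,,v^B)=0$ and $H^A(\,\cdot\,,e_A)=-(\pa^A\Theta_{AB})\,\dd x^B$.
The first claim follows from Proposition~\ref{prop-par}.

Formula \eqref{Hess} also says that $\nabla_{\pa^C}\pa^D=0$ and
$\nabla_{\pa_A}\pa^D=-(\pa^D\Theta_{AB})\,\pa^B$. Hence $V$ is parallel, and the
curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfies
\begin{align} \label{Riem}
R(\pa^C,\pa^A)\,\pa^D=0 , \qquad
R(\pa^C,\pa_A)\,\pa^D=-(\pa^C\pa^D\Theta_{AB})\,\pa^B .
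\end{align}
The map $Z\mapsto R(Z,X)\,\pa^D$ takes values in $V$, so its trace
$\Ric(X,\pa^D)$ can be computed on $V$. By \eqref{Riem} and \eqref{trace},
\begin{align*}
\Ric(X,\pa^D)=-\dd x^A(X)\,\pa^B\pa^D\Theta_{AB}=0 .
\end{align*}
Thus the Ricci endomorphism kills $V$. Being self-adjoint, it takes values in
$V^\perp=V$, so it is nilpotent and the scalar curvature is zero. Consequently,
the Schouten tensor $\Rho$ vanishes upon insertion of a vector from $V$. Each
term on the right-hand side of
\begin{align*}
R_{abcd}-W_{abcd}
 =g_{ac}\Rho_{bd}-g_{bc}\Rho_{ad}+g_{bd}\Rho_{ac}-g_{ad}\Rho_{bc}
\end{align*}
is therefore killed by contraction with $v^aw^d$, for $v,w\in V$. So (b) means
that $R(v,X)w=0$ for all $v,w\in V$ and all $X$, and \eqref{Riem} gives the
second claim.
\end{proof}

\subsection{Characterization} \label{Char}

By the description of modified conformal extensions in section~\ref{Prelim}, the
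following statement is Theorem~\ref{thm-A}, together with the identification of
$\ker\chi$ with the vertical distribution.

\begin{thm} \label{thm-char}
Let $V$ be a distribution on a conformal manifold of signature $(n,n)$, $n\ge2$.
Locally, the following are equivalent:
\begin{enumerate}[(1)]
\item $V$ is the integrable kernel of a pure twistor spinor, and
$W_{ab}{}^c{}_d\,v^aw^d=0$ for all $v,w\in V$,
\item some metric in the conformal class has the form \eqref{PW}, with
$\Gamma_A{}^A{}_B=0$ and with $V$ spanned by the fields $\pa/\pa p_A$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). The metric has the form \eqref{Walker} with
\begin{align} \label{affine}
\Theta_{AB}=\Gamma_A{}^C{}_B(x)\,p_C-\tfrac12\,\Phi_{AB}(x) .
\end{align}
Here $\pa^A\Theta_{AB}=\Gamma_A{}^A{}_B=0$ and $\pa^C\pa^D\Theta_{AB}=0$. By
Lemma~\ref{lem-curv}, the vacuum of a gradient frame is a parallel pure spinor
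with kernel $V$, and the Weyl condition holds. This proves (1).

Assume (1). Choose leaf space coordinates $x^A$ and the metric $g$ of
Lemma~\ref{lem-scale}. By Proposition~\ref{prop-par}, the vacuum is parallel and
$H^A(v^B,\cdot\,)=0$. The latter means $\nabla_{v^B}v^A=0$, so the fields $v^A$
commute. Take an $n$-dimensional submanifold transverse to $V$, and let $p_A$ be
the flow parameters of the $v^A$, measured from it. The $x^A$ restrict to
coordinates on the submanifold and are preserved by the flows. Thus $(x^A,p_A)$
are coordinates with $\pa^A=v^A$. The identity $g(\pa^A,\cdot\,)=\dd x^A$ says
that $g$ has the form \eqref{Walker}.

The Weyl condition is conformally invariant, so Lemma~\ref{lem-curv} gives
$\pa^A\Theta_{AB}=0$ and $\pa^C\pa^D\Theta_{AB}=0$. By the second equation,
$\Theta_{AB}$ has the form \eqref{affine} on a coordinate box, with coefficients
symmetric in $A,B$. By the first, $\Gamma_A{}^A{}_B=0$. This proves (2).
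\end{proof}

\begin{rema}
As in \cite{HSSZ}, the projective structure on the leaf space $M$ does not
depend on the choices made. Indeed, by \eqref{Hess} and \eqref{affine}, the
Hessian $\nabla\dd u$ of any function $u$ on $M$ is the pull-back of $D\dd u$.
Let $g$ and $\wh g=e^{2\varphi}g$ be two metrics as in (2), for the same $V$.
Their Hessians are related by
\begin{align*}
\wh\nabla\dd u=\nabla\dd u-2\,\dd\varphi\odot\dd u
 +\dd\varphi(\grad u)\,g ,
\end{align*}
and both vanish upon insertion of a vector from $V$. Taking $u=x^A$ and
inserting $v^B$ gives $v^A(\varphi)\,\dd x^B=v^B(\varphi)\,\dd x^A$. Since
$n\ge2$, the function $\varphi$ is constant along $V$. Hence
$\wh D\dd u=D\dd u-2\,\dd\varphi\odot\dd u$ for all $u$, which is a projective
change of connection.
\end{rema}

\end{document}
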